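# Energy flux near a coherent vortex: bounds from time series without a Taylor hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the energy flux in inhomogeneous, anisotropic turbulence using the records of fixed probes. For bounded Navier–Stokes flows, suppose that the frequency spectrum and the axial spectrum are both steeper than $-2$. Then the flux through scale $\ell$, whatever its sign, vanishes as a power of $\ell$, uniformly in the viscosity. The main side conditions, a fourth order exponent above $6/5$ and a bounded velocity PDF, are compatible with ordinary turbulence. If azimuthal increments replace time increments, the flux still tends to zero without these conditions, and the slope $-2$ is optimal. In a columnar flow with nonvanishing sweeping and a Kolmogorov cascade, the temporal and spatial exponent curves must be tangent at order three.

## 1. Introduction

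Three diagnostics are commonly used to recognize a turbulent cascade: *(i)* the slope of the spectrum, *(ii)* the third order structure function and *(iii)* the intermittency exponents [1]. Simand, Chillà and Pinton [2] measured them near a strong vortex, in a stable regime (GR) and in a bursting regime (DR). In (GR) the spectral slope steepens from about 1.65 to 2.5 towards the axis and the skewness changes sign, while the relative exponents keep their usual values. They concluded that rotation reduces the cascade and finally reverses it. Their data are time series and they did not invoke a Taylor hypothesis, so the link with the energy flux was left unproved.

Rigorous criteria for a vanishing flux go back to Onsager [3–6]. They require, essentially, one third of a derivative in *every spatial direction*; see [7] for a recent review. It is known that spatial regularity implies temporal regularity [8,9], but an experiment needs the opposite implication. Anisotropic criteria exist for the hydrostatic equations [10], for separate velocity components [11], and for plane flows with horizontal viscosity [12,13]. The closest to ours is [13], where one full horizontal derivative suffices in two dimensions.

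Here we prove that time increments and axial increments control the flux, even when the flow is rougher than Onsager's criterion allows. We know of no earlier criterion of this kind. Two existing ideas are used. Incompressibility suppresses the flux of structures that vary in one direction only [14], and small eddies are swept by the local velocity [8,15,16]. The new step is an exact representation of the flux which yields a bound *quadratic* in the time increments. This is what allows a power spectrum to be used.

## 2. Set-up and measured quantities

The vortex is directed along $e_3$, with coordinate $z$, and $u_\perp=(u_1,u_2)$. In a bounded open region $Q$ of space-time, away from the stirrers, $(u,P)$ is a weak solution of
$$\partial_tu+\nabla\cdot(u\otimes u)+\nabla P=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad 0\le\nu\le1 .$$
In suitable units we assume
$$|u|\le1,\qquad \|P\|_2\le M,\qquad \nu\|\nabla u\|_2^2\le M, \tag{1}$$
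the last condition being absent when $\nu=0$. Here $\|\cdot\|_k$ is the $L^k$ norm in $(x,t)$. No symmetry is assumed.

The spatial, axial and temporal structure functions are
$$S_k(h)=\|u(x+h,t)-u(x,t)\|_k^k,\qquad Z_k(h)=S_k(he_3),$$
$$T_k(\tau)=\|u(x,t+\tau)-u(x,t)\|_k^k ,$$
with both points in $Q$. A frequency spectrum bounded by $\omega^{-\alpha}$, $1<\alpha<3$, corresponds to $T_2\le C\tau^{\alpha-1}$.

Let $B$ be the unit ball, and let $G\in C_c^\infty(B)$ be radial and nonnegative, with integral one. The filtered velocity, subscale stress and energy flux are
$$\bar u(x)=\int G(y)\,u(x+\ell y)\,dy,\qquad R=\overline{u\otimes u}-\bar u\otimes\bar u,\qquad \Pi_\ell=-R:\nabla\bar u .$$
We write $\langle f\rangle=\int\varphi f\,dx\,dt$, where the weight $0\le\varphi\in C_c^\infty(Q)$ may select any distance from the core. Scales and increments are at most $\ell_0<1$, a small fraction of the distance from $\operatorname{supp}\varphi$ to $\partial Q$. Norms of filtered quantities are taken on fixed compact subsets of $Q$. Constants $C$ depend on $M,Q,\varphi,G$ and the exponents, never on $\ell$ or $\nu$.

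To each point $(x,t)$ we attach a velocity patch, its fluctuation and its amplitude:
$$g(y)=u(x+\ell y,t),\qquad w=g-\bar u(x,t),\qquad a=|w|_B ,$$
where $|\cdot|_B$ is the norm of $L^2(B)$. Then $|\ell\Pi_\ell|\le Ca^3$. For $k\ge2$, Jensen's inequality gives
$$\int a^k\,dx\,dt\le C\iint_B|w|^k\,dy\,dx\,dt\le C\sup_{|h|\le2\ell}S_k(h). \tag{2}$$
Let $Y=H_0^1(B;\mathbb R^3)$, and let $(\cdot,\cdot)$ be its pairing with the dual $Y'$. Patches are measured in $L^2(B)$, their derivatives in $Y'$, and the fields paired with them in $Y$. On patches, $\nabla$, $\partial_e$ and $\partial_3$ act on $y$, while $\partial_t$ and $\partial_z=\ell^{-1}\partial_3$ move the centre.

We need three tools. The first removes one direction of differentiation from the flux.

**Lemma 1.** *For every horizontal unit vector $e$,*
$$\ell\,\Pi_\ell=(A,\partial_eg)+(A',\partial_3g), \tag{3}$$
*where $A(e,w),A'(e,w)\in Y$ are polynomial in $e$ and bounded quadratic in $w$. In particular, these maps and their $e$-derivatives are $O(a^2)$, and their $w$-derivatives are $O(a)$.*

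*Proof.* Put $\xi=e_3\times e$ and $\Gamma_{ij}=\ell\partial_j\bar u_i=-\int w_i\,\partial_jG$. We have $\int Gw=0$ and $R=\int G\,w\otimes w$. Expanding $R:\Gamma$ in the frame $(e,\xi,e_3)$, with subscripts denoting components, gives
$$\ell\Pi_\ell=-(G\,Re,\partial_ew)-(G\,Re_3,\partial_3w)-\int f\,w_\xi,\qquad f=G\,w\cdot\Gamma\xi .$$
The function $f$ has zero mean. By Bogovskii's theorem [17], the divergence has a bounded linear right inverse from the mean-zero functions of $L^2(B)$ into $Y$. Let $\psi$ be the image of $f$, so that $-\int fw_\xi=(\psi,\nabla w_\xi)$. Incompressibility gives
$$\nabla w_\xi=e\,\partial_ew_\xi+e_3\,\partial_3w_\xi-\xi\,(\partial_ew_e+\partial_3w_3).$$
Hence (3) holds with
$$A=-G\,Re+\psi_e\,\xi-\psi_\xi\, e,\qquad A'=-G\,Re_3+\psi_3\,\xi-\psi_\xi\, e_3 .\qquad\square$$

The second tool is a form of Young's dyadic argument [18]. Let $s$ be the time, the height or the azimuth, and let $\delta_h$ be the increment in $s$. Suppose that $F\in L^2(Q;Y)$ vanishes outside $\operatorname{supp}\varphi$ and that $\partial_sg\in L^2(Y')$. Define
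$$J(h)=\frac1{2h}\int\big(F,\,g(s+h)-g(s-h)\big)\,dx\,dt,\qquad J(0)=\int(F,\partial_sg)\,dx\,dt .$$

**Lemma 2.** *If $1/q+1/q'=1$, then*
$$|J(2h)-J(h)|\le Ch^{-1}\|\delta_hF\|_{q'}\|\delta_hg\|_q, \tag{4}$$
$$J(0)-J(h)=\frac1{2h}\int_0^h\!dh'\int(\delta_{h'}F,\,\delta_{h'}\partial_sg)\,dx\,dt. \tag{5}$$

*Proof.* Let $\mathcal T_h$ be the translation in $s$, so that $\mathcal T_h-2+\mathcal T_{-h}=-\delta_h^*\delta_h$. For (4), use
$$\mathcal T_{2h}-\mathcal T_{-2h}-2(\mathcal T_h-\mathcal T_{-h})=-\delta_h^*(\mathcal T_h-\mathcal T_{-h})\delta_h .$$
For (5), use $(\mathcal T_h-\mathcal T_{-h})g=\int_0^h(\mathcal T_{h'}+\mathcal T_{-h'})\partial_sg\,dh'$. $\square$

The third is a local version of the known pressure estimates of [8,9].

**Lemma 3.** *Let $1\le k<\infty$ and $0<b<1$. If $\|P\|_k\le M$ and $\||u(x+h)-u(x)|^2\|_k\le M|h|^b$, then*
$$\|P-\bar P\|_k+\ell\|\nabla\bar P\|_k\le C\ell^b .$$

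*Proof.* As $G$ is radial, $yG=-\nabla K$ with $K\in C_c^\infty(B)$. With $G_s=s^{-3}G(\cdot/s)$, and likewise for $K_s$, this gives $\partial_sG_s=s\Delta K_s$. For any constant vector $c$,
$$-\Delta P=\partial_i\partial_j\big[(u-c)_i(u-c)_j\big].$$
Convolve with $K_s$ or $\nabla K_s$, evaluate at $x$ and choose $c=u(x)$. This yields
$$\|\partial_s(G_s*P)\|_k\le Cs^{b-1},\qquad \|\partial_s\nabla(G_s*P)\|_k\le Cs^{b-2}.$$
Integrate the first bound over $(0,\ell)$ and the second over $(\ell,\ell_0)$. $\square$

## 3. Spectra

The first question is whether a steep frequency spectrum is compatible with a cascade. Fix $2<q\le4$ and define $p\ge2$ by $1/p+2/q=1$. We make three assumptions:

*(a)* $S_4(h)\le M|h|^{\zeta_4}$ and $S_p(h)\le M|h|^{\zeta_p}$, with $1<\zeta_4\le4/3$ and $\zeta_p>0$.

*(b)* $T_q(h)+Z_q(h)\le M|h|^{\eta_q}$, with $0<\eta_q<q/2$.

*(c)* For all $v>0$, the set $\{|u_\perp|<v\}$ has measure at most $Mv^m$, where $m>0$.

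The upper limits on $\zeta_4$ and $\eta_q$ can always be met by lowering these exponents. Condition *(c)* allows the vortex axis to cross $Q$. It holds with $m=2$ if the joint PDF of $(u_1,u_2)$ is bounded. We write $m=\infty$ when $|u_\perp|\ge1/M$; the fractions involving $m$ are then equal to one.

**Theorem 1.** *Assume (1) and (a)–(c), and set*
$$\gamma_1=\frac m{m+p}\,\frac{\zeta_p}p+\frac{2\eta_q}q-1,\qquad \gamma_2=\frac{m+3}{m+4}\,\zeta_4-1,\qquad\gamma=\min(\gamma_1,\gamma_2).$$
*Then*
$$|\langle\Pi_\ell\rangle|\le C\ell^\gamma\qquad\text{for }\ \nu^{1/\zeta_4}\le\ell\le\ell_0 . \tag{6}$$
*Suppose that $\gamma>0$. If $\nu=0$, energy is locally conserved. If $\nu>0$ and the local energy inequality holds, as it does for smooth flows, then $\langle\nu|\nabla u|^2\rangle\le C\nu^{\gamma/2}$.*

**Corollary.** *Assume (1), (c), and $S_4\le M|h|^{\zeta_4}$ with $(m+4)/(m+3)<\zeta_4\le4/3$. If $T_2+Z_2\le M|h|^{\alpha-1}$ with $2<\alpha<3$, the conclusions hold with some $\gamma>0$.*

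Indeed, since $u$ is bounded, we may take $\eta_q=\alpha-1$ for any $q\in(2\alpha-2,4]$, and $\zeta_p=\zeta_4\min(1,p/4)$. As $q$ decreases to $2\alpha-2$, the term $2\eta_q/q-1$ tends to zero while $p$ stays finite. So $\gamma_1$ becomes positive.

The condition on $\zeta_4$ reads $\zeta_4>6/5$ for $m=2$ and $\zeta_4>1$ for $m=\infty$. Homogeneous turbulence, with $\zeta_4\approx1.27$, meets both. The assumptions do not imply Onsager regularity. For example, a steady circular Euler flow whose radial profile is a positive Weierstrass function of exponent $0.3$ satisfies them in an annulus, although its third order exponent is only $0.9$.

*Proof of Theorem 1.*

*(i) Weak sweeping is rare.* Set
$$V=\bar u_\perp,\qquad W=\bar u_3,\qquad d=(|V|^2+a^2)^{1/2},\qquad\rho=a/d\le1 .$$
Where $d=0$ the flux vanishes, and we set all quotients by $d$ to zero.

We have $|g_\perp|_B\le Cd$. So if $d<v$, then $|u_\perp(x+\ell y)|<Cv$ on at least half of $B$. By Fubini's theorem and *(c)*, the set $\{d<v\}$ has measure at most $Cv^m$. Splitting at $d=v$ gives
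$$\int a^j\rho^k\le v^{-k}\int a^{j+k}+Cv^{j+m}.$$
Use (2) and choose $v^{j+k+m}=\ell^{\zeta_{j+k}}$, for $(j,k)=(0,p)$, $(2,2)$ and $(3,1)$. With $\sigma=m\zeta_p/(p(m+p))$, we obtain
$$\|\rho\|_p\le C\ell^\sigma,\qquad \ell^{\zeta_4/2}\|a\rho\|_2\le C\ell^{1+\gamma_2},\qquad\int a^3\rho\le C\ell^{1+\gamma_2}. \tag{7}$$
For $m=\infty$, $d$ is bounded below and (7) follows directly from (2).

*(ii) Exact representation.* In patch variables the momentum equation is
$$\ell\,\partial_tg+V\cdot\nabla g+W\partial_3g=N,\qquad N=-\nabla\cdot(w\otimes w)-\nabla\pi+\frac\nu\ell\Delta g, \tag{8}$$
with $\pi(y)=P(x+\ell y)-\bar P(x)$. We estimate the three terms of $N$ in $Y'$ by (2), by Lemma 3 with $k=2$ and $b=\zeta_4/2$, and by (1), respectively. In the range of scales of (6),
$$\|N\|_2\le C(\ell^{\zeta_4/2}+\nu^{1/2})\le C\ell^{\zeta_4/2}. \tag{9}$$

Now take $e=V/|V|$ in Lemma 1 and define
$$E=\frac{|V|}{d^2}A,\qquad E'=\frac{|V|^2}{d^2}A'-WE ,$$
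both being zero when $V=0$. Multiply (3) by $|V|^2/d^2=1-\rho^2$ and eliminate $V\cdot\nabla g$ by (8):
$$\Pi_\ell=-(E,\partial_tg)+(E',\partial_zg)+\ell^{-1}(E,N)+\rho^2\Pi_\ell . \tag{10}$$
Since $d\le C$, we have $|E|_Y+|E'|_Y\le Ca\rho$. By (7) and (9), the last two terms of (10) contribute at most $C\ell^{\gamma_2}$ to the average.

*(iii) Increments of the coefficients.* For any two patches $g_0,g_1$ bounded by one,
$$|E(g_1)-E(g_0)|_Y+|E'(g_1)-E'(g_0)|_Y\le C(\rho_0+\rho_1)\,|g_1-g_0|_B . \tag{11}$$
To see this, note that $|V|A(V/|V|,w)$ has derivative $O(a^2)$ in $V$ and $O(|V|a)$ in $w$. Also, $a$ and $d$ are bounded seminorms of $g$. The local Lipschitz constant of $E$ is therefore at most
$$C\,\frac{a^2+|V|a}{d^2}+C\,\frac{|V|a^2}{d^3}\le C\rho .$$
The same bound holds for $E'$, because $V$ and $W$ are bounded.

Let $d_*=\max(d_0,d_1)$ and let $c>0$ be a small constant. If $|g_1-g_0|_B\ge cd_*$, then (11) follows from $|E|_Y+|E'|_Y\le C\rho d$. Otherwise $d\ge d_*/2$ and $a\le\max(a_0,a_1)$ on the segment from $g_0$ to $g_1$. There $\rho\le2(\rho_0+\rho_1)$, and integration along the segment gives (11).

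*(iv) The time and axial terms.* Put $\lambda=\eta_q/q<1/2$, and apply Lemma 2 with $s=t$ and $F=\varphi E$. Since $1/q'=1/p+1/q$, assumption *(b)* together with (7) and (11) gives
$$\|\delta_hg\|_q\le Ch^\lambda,\qquad\|\delta_hF\|_{q'}\le C\ell^\sigma h^\lambda,\qquad\|F\|_1\le C\ell^\sigma .$$
For $h\in(\ell_0/2,\ell_0]$ we thus have $|J(h)|\le C\ell^\sigma$. Summing (4) over $h=\ell,2\ell,4\ell,\dots$ up to this interval,
$$|J(\ell)|\le C\ell^\sigma\Big(1+\sum_{j\ge0}(2^j\ell)^{2\lambda-1}\Big)\le C\ell^{\gamma_1}.$$
By (8), $\ell\partial_tg=N-\bar u\cdot\nabla g$, and $|\delta_h(\bar u\cdot\nabla g)|_{Y'}\le C|\delta_hg|_B$. Hence (5), (7) and (9) give
$$|J(0)-J(\ell)|\le\frac C\ell\big(\ell^{\sigma+2\lambda}+\|F\|_2\|N\|_2\big)\le C(\ell^{\gamma_1}+\ell^{\gamma_2}).$$
This bounds the first term of (10). The second is treated in the same way, with $s=z$, $F=\varphi E'$ and $\ell\partial_zg=\partial_3g$. This proves (6).

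*(v) Dissipation.* The filtered equation gives
$$\langle\Pi_\ell+\nu|\nabla\bar u|^2\rangle=\int\tfrac12|\bar u|^2(\partial_t\varphi+\nu\Delta\varphi)+\Big[\big(\tfrac12|\bar u|^2+\bar P\big)\bar u+R\bar u\Big]\cdot\nabla\varphi . \tag{12}$$
Removing the bars and the term $R\bar u$ changes the right side by $O(\ell^{\zeta_4/4})$, by *(a)* and Lemma 3. For $\nu=0$, letting $\ell\to0$ gives local conservation.

For $\nu>0$, the local energy inequality states that the unfiltered right side is at least $\langle\nu|\nabla u|^2\rangle$. Therefore
$$\langle\nu|\nabla u|^2\rangle\le C\big(\ell^\gamma+\nu\,\ell^{\zeta_4/2-2}+\ell^{\zeta_4/4}\big).$$
Take $\ell=\nu^{1/2}$ and use $\gamma\le\zeta_4-1\le\zeta_4/4$. If $\nu>\ell_0^2$, the claim follows from (1). $\square$

Assumptions *(a)* and *(c)* are the price of using a fixed probe. Let $O_\theta$ be the rotation about the axis, and put $\Theta_2(h)=\|u(O_hx,t)-u(x,t)\|_2^2$. With these azimuthal increments, no radial regularity is needed at all.

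**Theorem 2.** *Let $u$ be bounded and divergence-free, with $Q$ at a positive distance from the axis. If*
$$\int_0^{\ell_0}\big[\Theta_2(h)+Z_2(h)\big]\frac{dh}{h^2}<\infty ,$$
*then $\langle\Pi_\ell\rangle\to0$ as $\ell\to0$. The same holds in any region if $\Theta_2(h)$ is replaced by $S_2(he_2)$.*

*Proof.* Use the rotated patch $g(y)=O_\theta^{-1}u(x+\ell O_\theta y,t)$, where $(r,\theta,z)$ are the coordinates of $x$. It has the same flux, and
$$\partial_\theta g=\frac r\ell\,\partial_{e_2}g+(e_3\times y)\cdot\nabla g-e_3\times g .$$
Lemma 1 with $e=e_2$ gives
$$\Pi_\ell=r^{-1}(A,\partial_\theta g)+(A',\partial_zg)+O(a^2).$$
By continuity of translations, $\|a\|_2\to0$.

Take $F=\varphi A/r$ and $s=\theta$, so that $\|F\|_2\to0$. The map $x\mapsto x+\ell O_\theta y$ commutes with rotations and has Jacobian $1+O(\ell)$. Hence
$$\|\delta_hF\|_2^2+\|\delta_hg\|_2^2\le C\big(\Theta_2(h)+h^2\big).$$
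By Fubini's theorem we can choose $h_0$ so that $\sum_j\Theta_2(h_j)/h_j<\infty$, where $h_j=2^{-j}h_0$. By (5), $J(h_j)\to J(0)$. So (4) gives
$$|J(0)|\le C\|F\|_2+C\sum_{j\ge1}h_j^{-1}\|\delta_{h_j}F\|_2\|\delta_{h_j}g\|_2 .$$
Each term tends to zero with $\ell$, and the series has a summable majorant independent of $\ell$. Thus $J(0)\to0$. The axial term is identical. The Cartesian case uses unrotated patches. $\square$

The slope $-2$ is optimal in Theorem 2, as a known mixing construction shows. By [19], in the form of [20, Theorem 4.1], there are smooth divergence-free fields $v_j$ on $\mathbb T^2\times[0,1]$ transporting mean-zero scalars $c_j$, with $c_j|_{t=1}=c_{j+1}|_{t=0}$ and, at all times,
$$|v_j|+|\partial_tv_j|+\|c_j\|_{H^{-1}}\le C5^{-j},\qquad|\nabla v_j|+|c_j|+5^{-j}|\nabla c_j|\le C,\qquad\|c_j\|_{L^2}=1 .$$
Fix $0<\kappa<1$. Run stage $j$ during a time $5^{-\kappa j}$, with a smooth clock that stops at both ends. Let $u=(v,c)$ be the resulting field, continued by zero after the total time.

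This bounded field solves the Euler equations with the force $f=(\partial_tv+v\cdot\nabla v,0)$, and $\int\sup_x|f|\,dt\le C\sum5^{-(1-\kappa)j}<\infty$. Moreover $Z_2=0$ and
$$\Theta_2(h)\le C\sum_j5^{-\kappa j}\min(1,5^{2j}h^2)\le Ch^\kappa .$$
At the final time the flow loses a finite energy of bounded density, which such a force cannot remove. By (12), with the work of $f$ added, $\langle\Pi_\ell\rangle$ has a nonzero limit for some $\varphi$ supported off the axis.

## 4. Third order structure function

We now ask what a cascade imposes on the time series. Consider an Euler flow ($\nu=0$) with $P\in L^4$, $m=\infty$ and $\lim_{\ell\to0}\langle\Pi_\ell\rangle\ne0$. Let $\zeta_k^*$ be the supremum of the exponents $\zeta$ for which $S_k=O(|h|^\zeta)$ on $Q$. Let $\eta_k^*$ be the corresponding exponent of $T_k+Z_k$ on an open set $Q'$ with $\operatorname{supp}\varphi\subset Q'\Subset Q$. In a columnar flow, meaning $Z_k\le CT_k$, this is the exponent of the time series.

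**Theorem 3.** *If $\zeta_4^*>1$, then for $2<q\le4$ and $p=q/(q-2)$,*
$$\zeta_q^*\le\eta_q^*\le\frac q2\Big(1-\frac{\zeta_p^*}p\Big). \tag{13}$$
*In particular, $\zeta_3^*=1$ implies $\eta_3^*=1$.*

*Proof.* Since $\zeta_p^*>0$, the right side of (13) is below $q/2$. If the upper bound failed, we could choose exponents satisfying *(a)* and *(b)* on $Q'$ with $\gamma>0$. Theorem 1 would then make the flux vanish.

The lower bound is the known direction [8,9]. For $0<b<\min(1,\zeta_q^*/q)$, boundedness of $u$ lets us apply Lemma 3 with $k=q$. The filtered equation then gives $\|\partial_t\bar u\|_q\le C\ell^{b-1}$. Taking $\ell=\tau$,
$$T_q(\tau)^{1/q}\le2\|u-\bar u\|_q+\tau\|\partial_t\bar u\|_q\le C\tau^b.\qquad\square$$

So a columnar Kolmogorov cascade has temporal third order exponent exactly one. The normalization of that exponent to one, regarded as a convention in [2], is here a consequence of the equations.

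The threshold $\gamma_1=0$ cannot be lowered. For every $\beta<1/3$, Giri and Radu [21] construct a nonzero weak Euler flow in $C^\beta(\mathbb R\times\mathbb T^2)$ with compact support in time. Regard it as independent of $z$, give it a large horizontal Galilean boost, and rescale. For $\beta>1/4$ it satisfies *(a)*–*(c)* with $m=\infty$, $\zeta_k=k\beta$ and $\eta_q=q\beta$. Then $\gamma_2>0$, and $\gamma_1=3\beta-1$ is arbitrarily close to zero, yet energy is not conserved.

The *sign* of the third moment is a different matter.

**Proposition.** *Every bounded smooth record of $u_\perp$, at any one point, is produced by an Euler flow with prescribed background rotation $\Omega$ and with $\Pi_\ell\equiv0$ at all scales.*

*Proof.* Take the classical superposition of axial inertial waves
$$u=\Omega\,e_3\times x+W_0e_3+O_{-\Omega t}\,v(z-W_0t),\qquad P=\tfrac12\Omega^2r^2,$$
with $W_0\ne0$ and $v$ horizontal. Its last term $v'$ obeys $\partial_tv'+W_0\partial_zv'+\Omega e_3\times v'=0$, which is all that the Euler equations require. The function $v$ is arbitrary and can be matched to the record. Since $u_3$ is constant, the symmetric tensor $R$ has only a horizontal block. The horizontal block of $\nabla\bar u$ is antisymmetric, so $\Pi_\ell=0$. $\square$

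For the two regimes of [2], this gives the following.

- In (GR), the slope $2.5$ at the axis lies beyond the threshold. Under the other assumptions of the Corollary, there can be no scale-independent flux, forward or reversed, unless the axial spectrum is no steeper than $-2$. With $\zeta_4=1.27$ and an axial slope of at least $2.5$, we obtain $\gamma=0.27$ for $m=\infty$ and $\gamma\approx0.058$ for $m=2$. By the Proposition, the change of skewness alone does not establish a reversal.
- In (DR), the slope falls to $1.1$ and our bound gives no decay. An enhanced flux cannot be deduced from the record alone either.

## 5. Intermittency

The bounds (13) constrain more than one exponent. Suppose that $\zeta_3^*=1$ and that $\zeta^*$ is differentiable at $3$. The upper bound equals
$$\frac q2-\frac{q-2}2\,\zeta^*_{q/(q-2)} .$$
At $q=3$ it has value $1$ and derivative $(\zeta^*)'(3)$, exactly like the lower bound. Therefore
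$$\frac{d\eta_q^*}{dq}\Big|_{q=3}=\frac{d\zeta_q^*}{dq}\Big|_{q=3}. \tag{14}$$
The departure of this derivative from $1/3$ is a standard measure of intermittency. In a columnar cascade, a fixed probe thus measures it correctly, even when the fluctuations are comparable to the sweeping speed.

At $q=4$, (13) reads $\zeta_4^*\le\eta_4^*\le2-\zeta_2^*$. The usual spatial values $0.70$ and $1.27$ give
$$1.27\le\eta_4^*\le1.30<4/3 ,$$
so the time series must be intermittent.

Finally, consider the factorization $\log T_q=H(q)\,n(\tau)$ with $H(3)=1$, reported in [2]. Suppose that $n(\tau)\le\mu\log\tau+C$ with $1<\mu<3/2$, in a columnar flow with $m=\infty$, $\zeta_3=1$ and $\zeta_4>1$. Theorem 1 with $p=q=3$ gives
$$|\langle\Pi_\ell\rangle|\le C\,\ell^{\,\min\{2(\mu-1)/3,\ \zeta_4-1\}} .$$
This proves, with a rate, the suggestion of [2] that a steeper $n(\tau)$ means a weaker transfer. When $n(\tau)=\mu\log\tau$, the spectral slope is $1+\mu H(2)$. The critical slope then drops from $2$ to $1+H(2)\approx1.70$, just above the value $1.65$ observed far from the vortex.

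## 6. Concluding remarks

Three statements have been proved without homogeneity, isotropy or a Taylor hypothesis: *(i)* steep frequency and axial spectra exclude a cascade, with explicit rates in scale and viscosity; *(ii)* half a derivative in two spatial directions suffices for a bounded field, and this is optimal; *(iii)* in a columnar Kolmogorov cascade with nonvanishing sweeping, temporal and spatial exponents agree at order three, together with their first derivatives.

These results do not explain why rotation steepens the spectrum. We have not shown that the condition on $\zeta_4$ is optimal, nor that the slope $-2$ remains optimal once that condition is imposed. The hypotheses also concern the full velocity vector at all small increments, whereas [2] recorded the horizontal speed over about a decade of scaling. The main missing measurement is the axial structure function, which two probes separated along the vortex would provide.

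## References

[1] Frisch U., *Turbulence* (Cambridge University Press, 1995).

[2] Simand C., Chillà F. and Pinton J.-F., *Inhomogeneous turbulence in the vicinity of a large scale coherent vortex*, arXiv:chao-dyn/9907026.

[3] Constantin P., E W. and Titi E. S., *Commun. Math. Phys.* **165** (1994) 207.

[4] Duchon J. and Robert R., *Nonlinearity* **13** (2000) 249.

[5] Cheskidov A., Constantin P., Friedlander S. and Shvydkoy R., *Nonlinearity* **21** (2008) 1233.

[6] Drivas T. D. and Eyink G. L., *Nonlinearity* **32** (2019) 4465.

[7] Drivas T. D., arXiv:2601.09619.

[8] Isett P., arXiv:1307.0565.

[9] Colombo M., De Rosa L. and Forcella L., *Nonlinearity* **33** (2020) 4818.

[10] Boutros D. W., Markfelder S. and Titi E. S., arXiv:2208.08334.

[11] Wang Y., Wei W. and Ye Y., arXiv:2509.08348.

[12] Liang S., arXiv:2609.11488.

[13] Demmel and Wiedemann (2026), as described in [12].

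[14] De Rosa L. and Inversi M., *Commun. Math. Phys.* **405** (2024) 6.

[15] Tennekes H., *J. Fluid Mech.* **67** (1975) 561.

[16] Pinton J.-F. and Labbé R., *J. Phys. II France* **4** (1994) 1461.

[17] Bogovskii M. E., *Soviet Math. Dokl.* **20** (1979) 1094.

[18] Young L. C., *Acta Math.* **67** (1936) 251.

[19] Alberti G., Crippa G. and Mazzucato A. L., *J. Amer. Math. Soc.* **32** (2019) 445.

[20] Bruè E. and De Lellis C., arXiv:2207.06301.

[21] Giri V. and Radu R.-O., *Invent. Math.* **238** (2024) 691.
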